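# Exact ground state phase boundaries and a third-order stripe transition in spin-orbit coupled spin-1 condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine phase boundaries of the quasi-one-dimensional spin-1 Bose-Einstein condensate with spin-orbit coupling $k$ and Rabi coupling $\Omega$ by minimizing the Gross-Pitaevskii energy over all wave functions. Let $g=c_2n$ be the spin-exchange energy of the uniform gas. For antiferromagnetic interactions with nonnegative scattering lengths and $g\ge5\Omega/3$, we prove that the zero-momentum phase ends exactly at $k_c^2=(g-\sqrt{g^2-\Omega^2})/2$. Stripes then appear through a third-order transition, with an energy gain of order $(k-k_c)^3$. Near their onset they carry a spin density that no real wave function has. For $g\le\Omega/20$ the boundary is exactly $k_c^2=\Omega$, and we obtain the sharp low-density boundary between plane waves and stripes. In an intermediate range, stripes appear before the zero-momentum state becomes unstable. The uniform ferromagnetic gas has no stripe phase, and we show that trapped ferromagnetic stripe and superstripe states reported recently are not ground states.

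## I. Introduction

Spin-orbit (SO) coupling has been realized in spin-1/2 and spin-1 Bose-Einstein condensates (BECs) [1,2]. Its competition with the interactions produces zero-momentum (ZM), plane wave (PW) and stripe phases [3,4]. Reference [5] is a recent review.

For spin 1, phase diagrams were computed by Natu *et al.* [6], Sun *et al.* [7], Yu [8] and Martone *et al.* [9], using trial states and numerical minimization. Bogoliubov spectra of the model considered here were studied in Ref. [10]. Trial states bound the energy from above and Bogoliubov theory tests small perturbations, so neither excludes a distant state of lower energy. Mathematical work has established existence and general properties of SO coupled ground states [11,12]. To our knowledge, it has not located the antiferromagnetic spin-1 phase boundaries.

Gangwar *et al.* [13] mapped the phases of the trapped quasi-1D gas by imaginary-time propagation, for ferromagnetic (FM) and antiferromagnetic (AFM) interactions. For repulsive density interactions, they found the single-particle line $k^2=\Omega$ to describe the change from ZM states to stripes. They also reported a superstripe ground state at $\Omega=0$ for both signs of the spin interaction, and $S_y=0$ in every phase.

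Here we prove lower bounds on the energy of this model that hold for all wave functions and match explicit states. The main result is Theorem 2. It gives the exact AFM boundary of the ZM phase for both strong and weak spin exchange. In the strong case $k_c^2\le\Omega/6$, far from the single-particle line, and the stripes just beyond the boundary necessarily have $S_y\ne0$.

The proofs add total derivatives to the energy density and complete squares, a device familiar from Bogomol'nyi [14]. The strong-exchange transition is analogous to the onset of the nonflat spiral in easy-plane chiral magnets [15]. That model has a unit-vector order parameter, whereas here the density and all spinor components are free to vary.

Section II sets up the model. Sections III A and III B treat the uniform FM and AFM gases, and Sec. III C treats the trap. Section IV collects the results and states what remains open. Appendix A contains the low-density estimate.

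## II. Mean-field model

We use the dimensionless functional of Ref. [13],

$$
E=\int dx\Big[\psi^\dagger\big(\tfrac12\hat p^2+k\hat p\,\Sigma_y+\Omega\Sigma_x+V\big)\psi+\frac{c_0}2\rho^2+\frac{c_2}2|\mathbf S|^2\Big].\tag{1}
$$

Here $\hat p=-i\partial_x$, the $\Sigma_j$ are the spin-1 matrices, $\rho=\psi^\dagger\psi$ and $\mathbf S=\psi^\dagger\boldsymbol\Sigma\psi$. We take $k\equiv k_L>0$ and $\Omega\ge0$. In the uniform AFM gas we assume $c_0\ge2c_2>0$, which is the condition that both scattering lengths be nonnegative. It covers $^{23}$Na and the values $c_0=10$, $c_2=5$ of Ref. [13].

*a. Spin-density vector.* Define

$$
X=\frac{\psi_{-1}-\psi_{+1}}{\sqrt2},\quad Y=-\frac{\psi_{+1}+\psi_{-1}}{\sqrt2},\quad Z=\psi_0,\quad a=\frac{Y+Z}{\sqrt2},\quad b=\frac{Y-Z}{\sqrt2}.
$$

Direct substitution gives

$$
S_x=-2\,\mathrm{Re}\,\bar YZ=|b|^2-|a|^2,\qquad S_y=-2\,\mathrm{Im}\,\bar XZ,\qquad S_z=2\,\mathrm{Re}\,\bar XY,\tag{2}
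$$

$$
S_y^2+S_z^2=2|\bar aX+\bar Xb|^2,\qquad |\mathbf S|^2=\rho^2-|A|^2,\tag{3}
$$

where $A=X^2+Z^2-Y^2=X^2-2ab$ is the singlet amplitude [16]. Throughout we write

$$
t=|X|^2,\qquad\sigma=\mathrm{Re}\,\bar XZ,\qquad J=\mathrm{Re}(\bar XZ'-\bar ZX')=2\,\mathrm{Re}\,\bar XZ'-\sigma'.
$$

The SO energy density is $kJ$.

*b. Uniform gas.* Let $V=0$ and fix a mean density $n>0$. A *state* is a locally $H^1$ spinor that is periodic up to a constant phase and satisfies $\langle\rho\rangle=n$. Brackets denote the average over a period. The period is arbitrary, so every wave function on a ring or in a hard-wall box of any size is included.

Put $\delta=\rho-n$ and $g=c_2n$. After dropping the constant $c_0n^2/2$, the energy per length is

$$
\mathcal E[\psi]=\Big\langle\tfrac12|\psi'|^2+kJ+\Omega S_x+\frac{c_0}2\delta^2+\frac{c_2}2|\mathbf S|^2\Big\rangle,\qquad e=\inf_\psi\mathcal E[\psi].\tag{4}
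$$

A *ground state* is a state that attains $e$. We repeatedly use that $\langle W'\rangle=0$ for any locally Lipschitz function $W$ of $\psi$ that is invariant under a common phase rotation.

*c. Homogeneous and striped states.* A homogeneous state is $\sqrt n\,e^{iKx}\zeta$ with a constant unit spinor $\zeta$. Its energy per particle is $K^2/2+kKf_y+\Omega f_x+g|\mathbf f|^2/2$, where $\mathbf f=\mathbf S/n$ ranges over the closed unit ball.

Minimizing over $K$ leaves $f_y^2$ with the coefficient $(g-k^2)/2$. It is therefore optimal to take $f_y=0$ if $g\ge k^2$, and $f_y^2=1-f_x^2$ otherwise. The lowest homogeneous energy is

$$
e_{\rm hom}=\begin{cases}e_{\rm PW}=\frac n2\,(g-k^2-\Omega^2/k^2),&k^2>\max(\Omega,g),\\[2pt] e_{\rm ZM}=-\Omega M+\frac{c_2}2M^2,&\text{otherwise.}\end{cases}\tag{5}
$$

Here $M=n$ for $g\le\Omega$, and $M=\Omega/c_2$ for $g>\Omega$. The *ZM states* are the constant spinors with $\rho=n$ and $\mathbf S=-M\hat{\mathbf x}$.

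We call the gas *striped* if $e<e_{\rm hom}$. Every state with energy close to $e$ then breaks translation symmetry.

*d. A sum of squares.* For $\tau=\Omega/k^2\le1$, let $q=\sqrt{1-\tau^2}$ and

$$
P=\big(X'-kZ+k\tau Y,\;\;Y'+k\tau X,\;\;Z'+kX,\;\;k(Y-\tau Z)\big).
$$

Expanding the squares gives

$$
\tfrac12|P|^2=\tfrac12|\psi'|^2+kJ+\Omega S_x+\tfrac12k^2(1+\tau^2)\rho+k\tau(\mathrm{Re}\,\bar XY)'.\tag{6}
$$

With Eq. (3) it follows that

$$
\mathcal E-e_{\rm PW}=\Big\langle\tfrac12|P|^2+\frac{c_0+c_2}2\delta^2-\frac{c_2}2|A|^2\Big\rangle.\tag{7}
$$

The bounded solutions of $P=0$ are

$$
Z=Z_+e^{ikqx}+Z_-e^{-ikqx},\qquad X=-Z'/k,\qquad Y=\tau Z,\tag{8}
$$

with constants $Z_\pm$, and they have $A=4q^2Z_+Z_-$. For $q>0$, the two *PW states* are those with $Z_+Z_-=0$, up to a phase. They have $|S_y|=qn$.

## III. Analytical results

### A. Ground state phases for FM interactions

The FM case follows directly from Eq. (7). It agrees with the variational picture of Refs. [8,9].

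**Theorem 1.** *Let $c_2<0<c_0+c_2$. The ground states of the uniform gas are exactly the ZM states if $k^2\le\Omega$, and exactly the PW states if $k^2>\Omega$.*

*Proof.* For $k^2\ge\Omega$, all three terms in Eq. (7) are nonnegative. By Eq. (8), they vanish together precisely on the stated states. For $\Omega>k^2$, the excess $\mathcal E-e_{\rm ZM}$ equals its value at $\Omega=k^2$ plus $(\Omega-k^2)\langle\rho+S_x\rangle$. This extra term is nonnegative and vanishes on the ZM states. ∎

### B. Ground state phases and spin texture for AFM interactions

#### 1. The phase diagram

For $c_2>0$ the last term of Eq. (7) is negative, and homogeneous states compete with stripes. Define

$$
k_*^2=\begin{cases}\Omega,&g\le\Omega/2,\\ \Omega/2+\sqrt{g(\Omega-g)},&\Omega/2\le g\le\Omega,\\ \big(g-\sqrt{g^2-\Omega^2}\big)/2,&g\ge\Omega,\end{cases}\qquad\kappa_s=\Bigg(1+\sqrt{\frac{c_0+c_2}{2c_2}}\Bigg)^{1/2}.\tag{9}
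$$

**Theorem 2.** *Let $c_0\ge2c_2>0$ and $\Omega>0$. There is a number $k_c$ such that $e=e_{\rm ZM}$ if and only if $k\le k_c$. For $k<k_c$ the ZM states are the only ground states. Moreover:*

*(i) For all $g$, $\frac35k_*\le k_c\le k_*$. For $\frac23\le g/\Omega\le\frac9{10}$ one has $k_c<k_*$, although the second variation at the ZM state is nonnegative up to $k_*$.*

*(ii) If $g\ge5\Omega/3$, then*

$$
k_c^2=\tfrac12\Big(g-\sqrt{g^2-\Omega^2}\Big),\tag{10}
$$

*and the gas is striped for every $k>k_c$. There is a constant $C$, independent of $k$ and $\psi$, such that for all sufficiently small $k-k_c>0$,*

$$
C^{-1}(k-k_c)^3\le e_{\rm ZM}-e\le C(k-k_c)^3,\tag{11}
$$

$$
e_{\rm ZM}-\mathcal E[\psi]\le C(k-k_c)\langle S_y^2\rangle\quad\text{for every state }\psi.\tag{12}
$$

*(iii) If $g\le\Omega/20$, then $k_c^2=\Omega$.*

*(iv) The gas is striped at every density if $k^2>\kappa_s\Omega$. Conversely, for each $\kappa\in(1,\kappa_s)$ there is $\gamma=\gamma(\kappa,c_0/c_2)>0$ such that the ground states are exactly the PW states whenever $g\le\gamma\Omega$ and $\Omega<k^2\le\kappa\Omega$.*

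We prove (i)–(iii) in the next three subsections and (iv) in Appendix A.

#### 2. General bounds on the ZM boundary

The excess energy is $\mathcal E-e_{\rm ZM}=\langle F\rangle$, where

$$
F=\tfrac12|\psi'|^2+kJ+U,\qquad U=\frac{c_0}2\delta^2+\frac{c_2}2|\mathbf S+M\hat{\mathbf x}|^2+(\Omega-g)_+(\rho+S_x)\ge0.\tag{13}
$$

Replacing $\psi(x)$ by $\psi(\lambda x)$, with real $\lambda\neq0$, makes $\langle F\rangle$ a quadratic polynomial in $\lambda$. Its discriminant shows that $e=e_{\rm ZM}$ exactly when $k\le k_c$, where

$$
k_c^2=\inf_{\langle J\rangle\ne0}\frac{2\langle|\psi'|^2\rangle\langle U\rangle}{\langle J\rangle^2}.\tag{14}
$$

For $k<k_c$, every state with $\langle J\rangle\neq0$ has $\langle F\rangle>0$. A ground state must then have $\langle J\rangle=0$, hence $\psi'=0$ and $U=0$. It is therefore a ZM state.

*a. Upper bound for $g>\Omega$.* Let $\alpha=\sqrt{(n+M)/2}$ and $\beta=\sqrt{(n-M)/2}$, so that $c_2(\alpha-\beta)^2=2k_*^2$. Take

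$$
a=\alpha e^{i\varphi/\alpha},\qquad b=\beta e^{-i\varphi/\beta},\qquad X=-i\lambda\varphi',\qquad\varphi=\ell\sin\ell x,
$$

with $\ell$ small. Then $S_x=-M$ and $\delta=t=O(\ell^4)$. Equation (3) gives

$$
\langle F\rangle=\big(1-2\sqrt2\,k\lambda+2k_*^2\lambda^2\big)\langle\varphi'^2\rangle+O\big(\langle\varphi''^2+\varphi^2\varphi'^2+\varphi'^4\rangle\big).
$$

Normalizing to mean density $n$ changes this by $O(\ell^8)$. The choice $\lambda=k/(\sqrt2k_*^2)$ yields

$$
e-e_{\rm ZM}\le-\tfrac12\big(k^2/k_*^2-1\big)\ell^4+O(\ell^6),\tag{15}
$$

uniformly for bounded $k$. Hence $k_c\le k_*$.

*b. Upper bound for $g\le\Omega$.* Expand about $(a,X,b)=(\sqrt n,0,0)$, with $a=\sqrt n+a_1$. By Eq. (3), the second-order excess energy is the average of

$$
\begin{aligned}&\tfrac12|a_1'+\sqrt2kX|^2+2(c_0+c_2)n(\mathrm{Re}\,a_1)^2\\&+\tfrac12|X'|^2+\tfrac12|b'|^2-\sqrt2k\,\mathrm{Re}\,\bar Xb'+(\Omega-k^2)t+2(\Omega-g)|b|^2.\end{aligned}
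$$

The first line is nonnegative. For imaginary $X$ of zero mean, it vanishes for a suitable imaginary $a_1$. The second line acts identically on real and imaginary parts. By Fourier transformation, with $\varepsilon=K^2/2$, the whole form is thus nonnegative exactly when

$$
(\varepsilon+\Omega-k^2)(\varepsilon+2\Omega-2g)\ge k^2\varepsilon\quad\text{for all }\varepsilon>0.
$$

Divide by $\varepsilon$ and minimize. The condition becomes $k^2\le\Omega$ together with $k-\sqrt{\Omega-k^2}\le\sqrt{2(\Omega-g)}$, which is $k\le k_*$. Again $k_c\le k_*$.

*c. Stripes before the instability.* The state

$$
(X,Y,Z)=\sqrt n\,\big(\sin Kx,\ \tfrac1{\sqrt5}\cos Kx,\ \tfrac2{\sqrt5}\cos Kx\big),\qquad K=2k/\sqrt5,
$$

has $\rho=n$ and $\mathcal E/n=-\frac25(k^2+\Omega)+\frac{17}{100}g$. For $g\le\Omega$, comparison with $e_{\rm ZM}/n=-\Omega+g/2$ gives $k_c^2\le\frac32\Omega-\frac{33}{40}g$.

This bound is below $k_*^2$ at $g/\Omega=2/3$ and at $g/\Omega=9/10$. Since $k_*^2$ is concave in $g$ on that interval, it is below $k_*^2$ throughout.

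*d. Lower bound.* With $p=(X',Y',Z'+2kX)$ we have

$$
F+k\sigma'=\tfrac12|p|^2-2k^2t+U.\tag{16}
$$

Equation (2) implies $S_xX+iS_yY+S_zZ=0$. The Cauchy-Schwarz inequality then gives $M^2t\le\rho|\mathbf S+M\hat{\mathbf x}|^2$. For $g\ge\Omega$ and $\rho>0$, it follows that

$$
U-2k^2t\ge\frac t\rho\Big[\frac{\Omega^2}{2c_2}+c_2\delta^2-2k^2(n+\delta)\Big]\ge\frac t{c_2\rho}\Big[\frac{\Omega^2}2-2gk^2-k^4\Big].
$$

The last bracket is positive at $k^2=2\Omega^2/(9g)$. Since $k_*^2\le\Omega^2/(2g)$, we obtain $k_c^2\ge2\Omega^2/(9g)\ge\frac49k_*^2$.

For $g<\Omega$, apply this bound with $\Omega=g$ to the first two terms of $U$. For the third term, Eq. (6) with $\tau=1$ and arbitrary real $k$ gives $\langle J\rangle^2\le2\langle|\psi'|^2\rangle\langle\rho+S_x\rangle$. Equation (14) then yields $k_c^2\ge\frac29g+(\Omega-g)$.

This exceeds $\frac9{25}k_*^2$. For $g\le\Omega/2$ that is immediate. For $g\ge\Omega/2$ it follows from $\frac{19}{450}+\frac79\theta\ge\frac9{25}\sqrt\theta$, with $\theta=1-g/\Omega$. This proves (i).

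#### 3. Strong spin exchange

Let $m=\Omega/g\le3/5$ and $d=\sqrt{1-m^2}\ge4/5$. Rescale length and density so that $k_*=n=1$. Then

$$
c_2=g=\frac2{1-d}\ge10,\qquad c_0\ge2g,\qquad M=m,\qquad\frac{gm^2}2=1+d.
$$

Write $k=1+\epsilon$ with $0\le\epsilon\le0.09$. We bound $\langle F\rangle$ from below without using the constraint on $\langle\rho\rangle$. In this subsection, constants $C$ depend only on $m$.

*a. Reduction to bounded density.* Let $R=1.08$. Where $\rho>R$, write $\psi=\sqrt\rho\,\zeta$ and $\mathbf f=\mathbf S/\rho$. Then

$$
F=\tfrac12\big[(\sqrt\rho)'\big]^2+\rho\big(\tfrac12|\zeta'|^2+kJ[\zeta]\big)+\frac g2|\rho\mathbf f+m\hat{\mathbf x}|^2+\frac{c_0}2(\rho-1)^2.
$$

At fixed $\zeta$ and $\zeta'$, and for $\rho\ge R$, the $\rho$ derivative of the last three terms is at least

$$
-\frac{k^2}2+g\big(|\mathbf f|^2-m|\mathbf f|\big)+2g(R-1)\ge-0.6-1+1.6=0.
$$

Replacing $\psi$ by $\psi\min(1,\sqrt{R/\rho})$ therefore increases neither $F$ nor $|S_y|$. We may assume $\rho\le R$.

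*b. The spin energy.* At a given point, choose the common phase so that $a=|a|e^{i\phi}$ and $b=|b|e^{-i\phi}$. This choice is used only in algebraic estimates and is never differentiated. Put

$$
y=\frac{|a|-|b|}{\sqrt2},\qquad z=\frac{|a|+|b|}{\sqrt2},\qquad s=-S_x=2yz,\qquad X=X_1+iX_2.
$$

Equation (3) gives

$$
\frac g2|\mathbf S+m\hat{\mathbf x}|^2=\frac g2(s-m)^2+2gy^2t+2g(z^2-y^2)X_1^2.\tag{17}
$$

By Cauchy-Schwarz, $ms+d(z^2-y^2)\le y^2+z^2$. Since $y^2+z^2=1+\delta-t$, this is equivalent to

$$
2dy^2\ge d(1-d)+m(s-m)+(1-d)(t-\delta).
$$

Multiplying by $gt/d$ and completing a square, we obtain

$$
\frac g2(s-m)^2+2gy^2t-2t\ge\frac g2\Big(s-m+\frac{mt}d\Big)^2-\frac{1-d}{d^2}t^2-\frac2d\,t\delta.\tag{18}
$$

Thus at $k=1$ the spin energy cancels the term $-2k^2t$ of Eq. (16). The remainder can be negative, and it has to be controlled by the gradients.

*c. The total derivative.* Let $\omega=t+\delta$ and $W=\sigma\omega/4$. The real gradient of $W$ with respect to $(X,Y,Z)$ is

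$$
\Gamma=\tfrac14\big(\omega Z+4\sigma X,\;\;2\sigma Y,\;\;\omega X+2\sigma Z\big).
$$

Hence $W'=\mathrm{Re}\,\bar\Gamma\cdot p-\frac k2\omega t-k\sigma^2$, and Eq. (16) becomes

$$
F+k\sigma'-W'=\tfrac12|p-\Gamma|^2-\tfrac12|\Gamma|^2+\frac k2\omega t+k\sigma^2-2k^2t+U.\tag{19}
$$

Since $t\le\rho\le R$,

$$
\tfrac12|\Gamma|^2=\frac{t+|Z|^2}{32}\,\omega^2+\frac{3(\omega+t)+\rho}8\,\sigma^2\le0.04\,\omega^2+0.975\,\sigma^2.\tag{20}
$$

Because $\omega\ge-1$, the sum $\frac k2\omega t+k\sigma^2-2k^2t$ is at least its value at $k=1$ minus $5\epsilon t$. Combining Eqs. (17)–(20) gives

$$
F+k\sigma'-W'\ge\tfrac12|p-\Gamma|^2+\frac g2\Big(s-m+\frac{mt}d\Big)^2+2g(z^2-y^2)X_1^2+\frac{\sigma^2}{40}+Q-5\epsilon t,
$$

where

$$
Q=\tfrac12t\omega-0.04\,\omega^2-\frac{1-d}{d^2}t^2-\frac2d\,t\delta+g\delta^2\ge0.14\,t^2-2.1\,t|\delta|+9.9\,\delta^2.
$$

This form is positive definite, since $2.1^2<4(0.14)(9.9)$. Define

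$$
L=t^2+\delta^2+\sigma^2+(s-m)^2+(z^2-y^2)X_1^2,\qquad D=\langle|p|^2+L\rangle.
$$

Equation (20) gives $|\Gamma|^2\le CL$, so averaging yields

$$
\langle F\rangle\ge C^{-1}D-5\epsilon\langle t\rangle.\tag{21}
$$

At $\epsilon=0$ this shows $k_c\ge k_*$. Together with (i), it proves Eq. (10).

For $k_c^2<k^2\le g$ we have $e<e_{\rm ZM}=e_{\rm hom}$. For $k^2>g$, the state $(X,Y,Z)=\sqrt n(\sin kx,0,\cos kx)$ has energy $-nk^2/2$. This is below $e_{\rm PW}$ because $gk^2>\Omega^2$. The gas is therefore striped for every $k>k_c$.

*d. Spin texture.* Introduce the phase-invariant quantities $\xi=\mathrm{Im}\,\bar YX$ and $u=\mathrm{Im}\,\bar YZ$. In the variables of step *b*,

$$
\begin{aligned}\sigma&=yX_1\cos\phi+zX_2\sin\phi,&\qquad S_y&=2(yX_2\cos\phi-zX_1\sin\phi),\\ \xi&=zX_2\cos\phi-yX_1\sin\phi,& u&=(z^2-y^2)\sin\phi\cos\phi.\end{aligned}
$$

We claim that, pointwise,

$$
t\le C(L+S_y^2),\qquad t\le C(L+\xi^2),\qquad\xi^2u^2\le CL.\tag{22}
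$$

Suppose first that $L$ is below a sufficiently small constant $L_0(m)>0$. Then $y^2+z^2$ is close to $1$ and $2yz$ is close to $m$, so $y$, $z$ and $z^2-y^2$ are bounded away from zero. Thus $X_1^2\le CL$, and the formula for $\sigma$ gives $X_2^2\sin^2\phi\le CL$.

The formulas for $S_y$ and $\xi$ now bound $X_2^2\cos^2\phi$, which proves the first two inequalities. The third follows from $\xi^2u^2\le Ct\sin^2\phi$. If $L\ge L_0$, all three hold because $\rho\le R$.

Insert the first inequality into Eq. (21). For small $\epsilon$ the term $C\epsilon\langle L\rangle$ is absorbed by $C^{-1}D$, leaving $\langle F\rangle\ge-C\epsilon\langle S_y^2\rangle$. This is Eq. (12).

*e. Order of the transition.* The definition of $p$ gives $\xi'=O(|p|)$ and $u'=-2k\xi+O(|p|)$. For $\ell>0$, let $u_\ell$ be $u$ clipped to $[-\ell,\ell]$. The identity $\langle(\xi u_\ell)'\rangle=0$ gives

$$
2k\langle\xi^2\,\mathbf 1_{|u|<\ell}\rangle\le C\ell\langle|p|\rangle+C\langle|\xi||p|\,\mathbf 1_{|u|<\ell}\rangle.
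$$

By Young's inequality, $\langle\xi^2\mathbf 1_{|u|<\ell}\rangle\le C(\ell D^{1/2}+D)$. Where $|u|\ge\ell$, Eq. (22) gives $\xi^2\le CL/\ell^2$. Consequently

$$
\langle t\rangle\le C\big(\ell D^{1/2}+D/\ell^2+D\big).
$$

For $0<D\le1$, the choice $\ell=D^{1/6}$ gives $\langle t\rangle\le CD^{2/3}$. The same bound holds trivially for $D=0$, and for $D>1$ because $t\le R$. Equation (21) now implies

$$
\langle F\rangle\ge C^{-1}D-C\epsilon D^{2/3}\ge-C'\epsilon^3.
$$

This is the upper bound in Eq. (11). The lower bound follows from Eq. (15), with $\ell^2$ a small multiple of $\epsilon$. This proves (ii).

Equation (21) also shows that every state with energy below $e_{\rm ZM}$ and $\rho\le R$ obeys $\langle|X'|^2\rangle\le C\epsilon\langle|X|^2\rangle$. The modulation therefore sets in with a diverging length scale.

Stripes with a spin density along the SO axis also occur in the STR2 and PS2 phases of Refs. [8,9]. Those phases occupy a narrow range of the quadratic Zeeman field, in which three band minima are nearly degenerate. Here the stripes appear at $k^2<\Omega$, where the band has a single minimum.

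#### 4. Weak spin exchange

By (i), it suffices to show $e=e_{\rm ZM}$ at $k^2=\Omega$. Rescale so that $k=\Omega=c_2=1$. Then $n\le1/20$ and $c_0\ge2$. For $\tau=1$,

$$
\begin{aligned}\tfrac12|P|^2&=\tfrac12|a'+\sqrt2X|^2+\tfrac12|b'|^2+\tfrac12|X'+\sqrt2b|^2+|b|^2\\&\ge\tfrac12|a'+\sqrt2X|^2+\tfrac16|X'|^2+\tfrac12|b|^2.\end{aligned}
$$

Put $r=|a|^2$ and $h=\min(t,1/8)$, and now take $W=h\,\mathrm{Re}\,\bar aX$. Since $|h'||X|\le2h|X'|$ almost everywhere,

$$
-W'\ge\sqrt2\,ht-h|X|\,|a'+\sqrt2X|-3h|a||X'|.
$$

We add this to the integrand of Eq. (7) and minimize over the two derivative terms. The result is $\mathcal E-e_{\rm ZM}\ge\langle H\rangle$, with

$$
H=\sqrt2\,ht-\tfrac12h^2(t+27r)+\tfrac12|b|^2+\tfrac32\delta^2-\tfrac12|A|^2.
$$

It remains to show that $H\ge0$ pointwise.

*a. The case $\rho\le1/8$.* Here $h=t$ and $t+27r\le\frac18+26r$. By Cauchy-Schwarz,

$$
|A|^2\le(t+2\sqrt r\,|b|)^2\le\frac{t^2}{1-4r}+|b|^2.
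$$

Hence

$$
H\ge\tfrac32\delta^2+t^2\Big[\sqrt2-\frac1{16}-13r-\frac1{2(1-4r)}\Big].
$$

For $r\le1/20$, the bracket exceeds $0.07$. For $1/20<r\le1/8$, it exceeds $-1.28$, while $\delta\ge t+r-n\ge t$. In both cases $H\ge0$.

*b. The case $\rho=1/8+v$ with $v>0$.* From $|A|\le\rho$ and $\delta\ge v+3/40$ we get

$$
\tfrac32\delta^2-\tfrac12|A|^2\ge v^2+\tfrac1{1600}.
$$

Since $t\ge h$ and $t+27r\le27\rho-26h$, the first two terms of $H$ are at least $h^2(-0.28-13.5v+13h)$. Also, because $h\le1/8$,

$$
13.5\,h^2v\le v^2+\tfrac{729}{16}h^4\le v^2+6h^3.
$$

Therefore

$$
H\ge\frac1{1600}+7h^2\Big(h-\frac1{25}\Big)\ge\frac1{1600}-\frac7{25^3}>0.
$$

This proves (iii).

### C. Effect of the harmonic trap

Equation (6) also applies with $V=x^2/2$ and $\int\rho\,dx=1$, which is the setting of Ref. [13]. The comparison states below have $S_z=0$, so the conclusions hold with or without the constraint of zero magnetization.

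#### 1. Vanishing Rabi coupling

The selection of plane waves by FM interactions and of stripes by AFM interactions is known at $\Omega=0$ [3,17]. We record its exact form for comparison with Ref. [13].

Let $c=c_0+\min(c_2,0)$, with $c_2\ne0$. The interaction energy density is at least $c\rho^2/2$. For $\tau=0$ we have $\mathrm{Re}(\bar XP_1+\bar YP_2+\bar ZP_3)=\rho'/2$, and hence $|P|^2\ge[(\sqrt\rho)']^2$. Thus $E+k^2/2$ is at least the scalar Gross-Pitaevskii energy of $\sqrt\rho$ with coupling $c$.

The lower bound is attained exactly when $\psi$ is a positive scalar minimizer $\Phi$ times a unit solution of Eq. (8), subject to the following condition.

- For $c_2<0$, we need $A=0$, so $Z_+Z_-=0$. The component densities have no stripes and $|S_y|=\rho$. The FM superstripe is therefore not a ground state for any $k$.
- For $c_2>0$, we need $\mathbf S=0$, so $|Z_+|=|Z_-|$. Then $\rho_0=\Phi^2\cos^2(kx+\vartheta)$ and $\rho_{\pm1}=\frac12\Phi^2\sin^2(kx+\vartheta)$, with arbitrary $\vartheta$.

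The AFM "elongated ZM" and superstripe profiles found at $\Omega=0$ in Ref. [13] thus belong to one smooth family.

#### 2. FM interactions with finite Rabi coupling

**Proposition 3.** *Let $c_0=10$, $c_2=-5$, $k\ge2$ and $\Omega\le k^2$. Every trapped ground state satisfies*

$$
\int|S_y|\,dx>0.39-4\Omega^2/k^4.
$$

*Proof.* Let $\tilde E=E+k^2(1+\tau^2)/2$. By Eqs. (3) and (6),

$$
\tilde E=\int\Big(\tfrac12|P|^2+V\rho+\tfrac52\rho^2+\tfrac52|A|^2\Big)dx.
$$

A PW of unit density times $(2\pi)^{-1/4}e^{-x^2/4}$ has $\tilde E=\frac58+\frac5{4\sqrt\pi}<1.331$. On the other hand,

$$
V\rho+\tfrac52\rho^2\ge2\rho+(V-2)_+\rho-\tfrac1{10}(2-V)_+^2,
$$

and $2-\frac1{10}\int(2-V)_+^2dx=86/75$. A ground state therefore satisfies

$$
\int\big[|P|^2+2(V-2)_+\rho+5|A|^2\big]dx<0.38.\tag{23}
$$

The identity $(t+|Z|^2)^2=|X^2+Z^2|^2+S_y^2$ gives $|S_y|\ge\rho-2|Y|^2-|A|$. The fourth component of $P$ gives $2|Y|^2\le4\tau^2\rho+|P|^2$ for $k\ge2$.

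For $|x|\le\sqrt5$ we use $|A|\le5|A|^2+1/20$. Elsewhere we use $|A|\le\rho\le2(V-2)\rho$. With Eq. (23), these bounds give $\int|S_y|\,dx>1-4\tau^2-0.38-\sqrt5/10$, which implies the claim. ∎

At $(k,\Omega)=(3,1)$ the bound exceeds $0.34$. The stripe reported for these parameters in Fig. 1(h) of Ref. [13] has $S_y=0$, so it is not a ground state. The imaginary-time equations have real coefficients, and real initial data cannot reach a state with $S_y\neq0$.

## IV. Summary and conclusions

We have located phase boundaries of the SO coupled spin-1 condensate by global energy bounds. The results for the uniform gas are as follows.

| Interaction | End of the ZM phase | What follows |
|---|---|---|
| FM, $c_0+c_2>0$ | $k^2=\Omega$ | PW for all larger $k$ |
| AFM, $g\le\Omega/20$ | $k^2=\Omega$ | As $g/\Omega\to0$: PW up to $k^2=\kappa_s\Omega$, then stripes |
| AFM, $\frac23\le g/\Omega\le\frac9{10}$ | $\frac35k_*\le k_c<k_*$ | Stripes, before the ZM instability |
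| AFM, $g\ge5\Omega/3$ | $k^2=\frac12\big(g-\sqrt{g^2-\Omega^2}\big)$ | Stripes, with third-order onset and $S_y\ne0$ near onset |

The single-particle line is thus exact for weak spin exchange. For strong spin exchange it overestimates $k_c^2$ by a factor that grows like $4g/\Omega$. The stripes that first appear there cannot be found among real wave functions.

Several questions remain open. For $1/20<g/\Omega<5/3$ we have bounded $k_c$ but not determined it. The PW–stripe boundary is located exactly only in the low-density limit. In the stripe phase we have proved that translation symmetry is broken, but not that the optimal pattern is periodic. Finally, Theorem 2 concerns the uniform gas, and applying it to a trap requires a local-density approximation.

## Appendix A: The PW–stripe boundary at low density

We prove Theorem 2(iv). Rescale so that $k=c_2=1$. Put $G=1+c_0\ge3$ and $\nu=q^2/\tau^2$. The condition $k^2>\kappa_s\Omega$ then reads $2\nu^2>G$.

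*a. Stripes.* The state $(X,Y,Z)=\sqrt n\,(q\sin qx,\tau\cos qx,\cos qx)$ is the usual two-wave trial state [4,8]. It has $P=0$, $\delta=n\tau^2\cos2qx$ and $A=nq^2$. By Eq. (7),

$$
\mathcal E-e_{\rm PW}=\tfrac14n^2\tau^4(G-2\nu^2).
$$

Thus $e<e_{\rm PW}$ when $2\nu^2>G$. Also $e<e_{\rm ZM}$, because $k^2>\Omega\ge k_*^2$. The gas is therefore striped.

*b. An estimate at small local density.* Now let $1/\kappa\le\tau<1$, so that $\nu\le\kappa^2-1$. Fix $\lambda>1$ with $2\lambda(\kappa^2-1)^2<G$. All constants below depend only on $\kappa$ and $G$. Define

$$
B=X^2+q^2Z^2,\qquad w=t-q^2|Z|^2,\qquad h=\lambda\big(\tfrac32w+2\nu\delta\big).
$$

The following identities are algebraic:

$$
|B|^2=w^2+4q^2\sigma^2,\qquad2\sigma X=Zw+\bar ZB,\qquad A=B-(Y+\tau Z)P_4.
$$

In particular, $|\sigma X|\le\sqrt\rho\,|B|$ and $q^2|\sigma|\le|B|$. Expressing derivatives through $P$ gives

$$
\begin{aligned}\sigma'&=-w+O(\sqrt\rho\,|P|),\\ \rho'&=-4\tau^2\sigma+O(\sqrt\rho\,|P|),\\ w'&=4q^2\sigma+O\big((|X|+q^2\sqrt\rho)|P|\big).\end{aligned}
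$$

Using $\nu\le\kappa^2q^2$, we obtain

$$
-(\sigma h)'=\lambda\big[\tfrac12|B|^2+(w+\nu\delta)^2-\nu^2\delta^2\big]+O\big(\sqrt\rho\,|P|(|B|+|\delta|)\big).
$$

Let $F_1=\frac12|P|^2+\frac G2\delta^2-\frac12|A|^2$ be the integrand of Eq. (7), and let $N=|P|^2+\delta^2+|B|^2$. For $\rho\le1$,

$$
F_1-(\sigma h)'\ge\tfrac12|P|^2+\Big(\frac G2-\lambda\nu^2\Big)\delta^2+\frac{\lambda-1}2|B|^2-C\sqrt\rho\,N.
$$

There are consequently constants $\rho_1\in(0,1]$ and $\eta\in(0,1/12]$ such that

$$
F_1-(\sigma h)'\ge\eta N\qquad\text{where }\rho\le\rho_1.\tag{A1}
$$

*c. Removing the density restriction.* Where $\rho\ge3n$, we have $\frac23\rho\le\delta\le\rho$ and $|A|,|B|\le\rho$. Hence

$$
F_1\ge\tfrac12|P|^2+\tfrac16\rho^2\ge\eta N\qquad\text{where }\rho\ge3n.\tag{A2}
$$

Let $\chi(\rho)$ be $1-\theta\ln(\rho/3n)$ clipped to $[0,1]$, with $\theta>0$. Suppose that $3ne^{1/\theta}\le\rho_1$. Then Eq. (A1) holds wherever $\chi>0$, and Eq. (A2) holds wherever $\chi<1$. In the transition region,

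$$
\Big|\frac{d\chi}{d\rho}\,\rho'\sigma h\Big|\le C\theta\big(\rho^2+\rho^{3/2}|P|\big)\le C'\theta N.
$$

Taking the convex combination of Eqs. (A1) and (A2) with weights $\chi$ and $1-\chi$ gives $F_1-(\chi\sigma h)'\ge(\eta-C'\theta)N$ almost everywhere.

Choose $\theta=\eta/(2C')$ and $\gamma=\rho_1e^{-1/\theta}/3$. The rescaled density equals $g/k^2\le g/\Omega$ in the original units, so the hypothesis $g\le\gamma\Omega$ ensures $3ne^{1/\theta}\le\rho_1$. We conclude that

$$
\mathcal E-e_{\rm PW}\ge\frac\eta2\,\big\langle|P|^2+\delta^2+|B|^2\big\rangle.
$$

By Eq. (8), the right side vanishes only on the PW states, and these attain $e_{\rm PW}$. This completes the proof of Theorem 2. ∎
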